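# Nonlinear onset of fluidization in a vertically shaken column of spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** A column of viscoelastic spheres on a vibrating table can lose contact at a Froude number $\Gamma_c<1$. The known criterion comes from linear response and predicts $1-\Gamma_c\propto\omega^2$ at low frequency. We analyze the full nonlinear, discrete equations and prove that this law fails: for every dissipative material $1-\Gamma_c$ is of order $\omega^{3/2}$ as $\omega\to0$, with bounds uniform in the number of spheres. Where dissipation dominates we obtain the leading term in closed form, and it also differs from the linear one. The results extend in part to three dimensional isostatic packings.

## I. Introduction

Convection and surface motion in shaken granular material require that grains separate. A rigid body leaves a table moving as $A_0\cos\omega t$ when $\Gamma=A_0\omega^2/g$ exceeds one. Pöschel, Schwager and Salueña [1] (see also [2]) found that a column of deformable spheres separates earlier. They linearized a continuum model about the state of rest and obtained a threshold in terms of a Bessel function, whose expansion is

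$$1-\Gamma_{\rm lin}=\frac25\,\frac{\Omega^2}{1+\theta^2}+O(\Omega^4).\tag{1}$$

The scaled frequency $\Omega$ and the loss tangent $\theta$ are defined below. Renard et al. [3] observed separation for $\Gamma<1$, but could not confirm the formula quantitatively. We know of no nonlinear theory of this threshold.

Near $\Gamma=1$ the linearization is doubtful, because once per cycle the effective gravity almost vanishes, and with it the stiffness of every contact. In this article we determine the threshold without linearization or continuum approximation.

We use the model of [1], numbering the $N$ spheres of mass $m$ from the top. Contact $j$ lies below sphere $j$, has compression $\xi_j$, and carries the force [4]

$$F_j=k\Big(\xi_j^{3/2}+A\,\frac{d}{dt}\xi_j^{3/2}\Big),\qquad A>0 .\tag{2}$$

In the notation of [1], $k=\mu\sqrt r$ and $A=2\alpha/3\mu$. We set

$$\tau_0=\Big(\frac{N^5m^2}{gk^2}\Big)^{1/6},\qquad \Omega=\omega\tau_0,\qquad\theta=\omega A ,\tag{3}$$

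so that $\Omega$ is the scaled frequency of [1].

A motion is called *solid* if all $\xi_j$ and $F_j$ stay positive for all $t\ge0$. Dry spheres separate when their force vanishes [5], and $F_1=0$ is the condition used in [1]. Let $\Gamma_c$ be the supremum of those $\Gamma_0$ for which a solid motion with the period of the table exists at every $\Gamma\le\Gamma_0$.

We will show that there are positive constants $c,C,\Omega_0$, independent of $N$ and of the material, such that for $\Omega\le\Omega_0$ the following holds.

**Weak dissipation.** If $\Omega^{5/4}\le\theta\le c\,\Omega^{3/4}$, then

$$c\,\Omega^{3/2}\le1-\Gamma_c\le C\,\Omega^{3/2}.\tag{4}$$

**Strong dissipation.** If $C\,\Omega^{3/4}\le\theta\le1$, then

$$1-\Gamma_c=\frac{4b}{9}\,\frac{\Omega^2}{[\theta(1+\theta^2)]^{2/3}}\Big[1+O\big(\Omega^2\theta^{-8/3}\big)\Big],\qquad b=N^{-5/3}\sum_{j=1}^Nj^{2/3}.\tag{5}$$

In both cases, for $\Gamma$ below the lower bound on $\Gamma_c$ the periodic solid motion is asymptotically stable and attracts all solid motions. Between the upper bound and $\Gamma=1$ no solid motion exists, whatever the initial state. For a given column $\theta/\Omega$ is fixed, so (4) always applies as $\omega\to0$.

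Sections II and III prepare the equation of motion and an energy estimate. Section IV proves loss of contact, and Sec. V constructs the periodic motion. Section VI derives (5), and Sec. VII treats packings.

## II. Scaled equation of motion

We measure time in units of $\tau_0$ and put $a=\theta/\Omega$, $\delta=1-\Gamma\in[0,1]$, $x_j=j/N$, and

$$\xi_j=(jmg/k)^{2/3}\zeta_j,\qquad q_j=\zeta_j^{3/2}.$$

Then $F_j=jmg\,f_j$ with $f=q+a\dot q$. Powers and products of vectors are taken componentwise. Sphere $i$ is displaced downward from the undeformed column by $\sum_{l\ge i}\xi_l$. Summing Newton's law over the top $j$ spheres gives, without approximation,

$$M\ddot\zeta+q+a\dot q=G\mathbf 1,\qquad G=1-\Gamma\cos\Omega t,\tag{6}$$

$$(Mu)_j=\sum_i\frac{w_iu_i}{\max(x_i,x_j)},\qquad w_i=\frac{x_i^{5/3}}N .$$

Let $\langle u,v\rangle=\sum w_ju_jv_j$, with norm $\|u\|$. The matrix $M$ is self-adjoint. It is positive definite, because

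$$\|u\|_M^2\equiv\langle u,Mu\rangle=N^{-3}\sum_i\Big(\sum_{j\ge i}x_j^{2/3}u_j\Big)^2 .$$

Its row sums $\ell=M\mathbf 1$ are positive, and the largest is $\ell_1=b\in[3/5,1]$. Hence $\|M\|\le1$. Also $\|\mathbf 1\|\le1$, and $U\equiv\langle\mathbf 1,\ell\rangle$ lies in $[(3/8)^2,1]$.

With $\Lambda=M^{-1}$ we have, uniformly in $N$,

$$\|u\|^2\le\langle u,\Lambda u\rangle,\qquad\max_j|(Mu)_j|\le C\|u\|,\qquad\|u^2\|\le C\langle u,\Lambda u\rangle .\tag{7}$$

The second bound follows from the Cauchy–Schwarz inequality and $\sum w_j/x_j^2\le3/2$. For the third, the kernel of $M$ has diagonal $1/x_j$, so Cauchy–Schwarz gives $u_j^2\le\langle u,\Lambda u\rangle/x_j$. The same sum then applies.

Without inertia, the periodic solution of (6) would be $q=\sigma\mathbf 1$, $\zeta=z\mathbf 1$, where $\sigma+a\dot\sigma=G$ and $z=\sigma^{2/3}$. Explicitly,

$$\sigma=1-(1-d)\cos s,\qquad s=\Omega t-\arctan\theta,\qquad d=1-\frac{\Gamma}{\sqrt{1+\theta^2}} .$$

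For $\theta\le1$,

$$\max(\delta,\theta^2/4)\le d\le\delta+\theta^2/2 .\tag{8}$$

With $D=d(2-d)$ one has $\dot\sigma^2=\Omega^2[\sigma(2-\sigma)-D]$ and $\ddot\sigma=\Omega^2(1-\sigma)$. Therefore

$$\ddot z=\tfrac29\Omega^2\big(\sigma^{-1/3}-2\sigma^{2/3}+D\sigma^{-4/3}\big).\tag{9}$$

This is a decreasing function of $\sigma$, and it is positive for $\sigma\le1/2$.

We define the local time scale and an adiabatic parameter by

$$T=\frac{\sigma^{1/2}}{\Omega},\qquad\eta=\frac1{\sigma^{1/6}T}\le\eta_*\equiv\Omega d^{-2/3}.$$

Then $|\dot\sigma|\le\sqrt2\,\sigma/T$. For $|s|\le\pi$, $\sigma$ is comparable to $d+s^2$. Between two times in this interval, at which $\sigma$ takes the values $\sigma_1$ and $\sigma_2$, it follows that

$$\int\frac{dt}{T}\le C\Big(1+\ln\frac{\sigma_1}d+\ln\frac{\sigma_2}d\Big).\tag{10}$$

The exponent in (4) can be anticipated here. The eigenfrequencies scale as $\sigma^{1/6}$, so the column should stop following the load when $\eta_*\sim1$, that is, when $d\sim\Omega^{3/2}$. This resembles the freeze-out estimate of Zurek [6]. It gives neither the sign of $1-\Gamma_c$ nor a proof.

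We distinguish two ranges, with $C_0$ a large constant:

- **Range W:** $\Omega^{5/4}\le\theta\le C_0\Omega^{3/4}$.
- **Range S:** $C_0\Omega^{3/4}\le\theta\le1$.

In range S the number $\lambda=\Omega^2\theta^{-8/3}\le C_0^{-8/3}$ is small, and (8) gives

$$\eta_*^2+\frac1{a^2\sigma^{1/3}}+\frac1{a\sigma^{1/3}T}\le C\lambda .\tag{11}$$

Finally we introduce the damping rate

$$\gamma=\frac{c_0\,a\sigma^{1/3}}{1+a^2\sigma^{1/3}}\le c_0\min\big(a\sigma^{1/3},\,a^{-1},\,\sigma^{1/6}\big),\qquad|\dot\gamma|\le\frac{C\gamma}T .\tag{12}$$

In range W, $\gamma\ge c\,\Omega^{1/4}$ whenever $\sigma\ge1/4$. In range S, $\gamma\ge c_0/2a$.

The letters $c,C$ denote constants that may change from line to line. They never depend on $N,\Omega,\theta$ or $\Gamma$. We fix in turn $c_0$ small, $\varepsilon$ small, $C_0$ large, $C_1$ large ($\varepsilon$ and $C_1$ appear in Sec. V), and $\Omega_0$ small. The dependence of the bound $\gamma\ge c\,\Omega^{1/4}$ on $C_0$ is compensated by the choice of $\Omega_0$.

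## III. Relative energy approach

We combine the relative energy method of Dafermos and DiPerna [7] with the known device of absorbing the viscous stress into the velocity [8].

Let $\zeta$ be any solution of (6) with positive components. Let $\bar\zeta=\bar q^{2/3}$ be a comparison path with

$$\sigma/2\le\bar q_j\le2\sigma,\qquad|\dot{\bar q}_j|\le2\sigma/T,$$

and with residual $R=\ddot{\bar\zeta}+\Lambda(\bar q+a\dot{\bar q}-G\mathbf 1)$. For $e=\zeta-\bar\zeta$, $r=q-\bar q$ and $P=\dot e+a\Lambda r$, Eq. (6) becomes

$$\dot e=P-a\Lambda r,\qquad\dot P=-\Lambda r-R .\tag{13}$$

Define componentwise

$$h=\tfrac25\big(\zeta^{5/2}-\bar\zeta^{5/2}\big)-\bar q\,e,\qquad n=r-\tfrac32\bar\zeta^{1/2}e ,$$

and put $B=\langle\mathbf 1,h\rangle$, $W=\langle r,\Lambda r\rangle$ and $E=\frac12\|P\|_M^2+B$. Since $\dot h=r\dot e+\dot{\bar\zeta}n$, we obtain

$$\dot E=-aW-\langle P,MR\rangle+\langle\dot{\bar\zeta},n\rangle .\tag{14}$$

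Taylor's formula with integral remainder, together with $\bar\zeta+ye\ge(1-y)\bar\zeta$ for $0\le y\le1$, gives $h\ge\frac35\bar\zeta^{1/2}e^2$ and $0\le n\le\frac12\bar\zeta^{-1/2}e^2$. Convexity gives $h\le re$ and $|r|\ge\bar\zeta^{1/2}|e|$. Thus, with no smallness assumption on $e$,

$$c\,\sigma^{1/3}\|e\|^2\le B\le\langle r,e\rangle\le C\sigma^{-1/3}W,\qquad|\langle\dot{\bar\zeta},n\rangle|\le CB/T .\tag{15}$$

Let $X=\langle P,Me\rangle$, so that $|X|\le C\sigma^{-1/6}E$. By (12), $\hat E=E-\gamma X$ lies between $E/2$ and $2E$. From (13),

$$\dot X=\|P\|_M^2-a\langle P,r\rangle-\langle r,e\rangle-\langle R,Me\rangle .$$

We use $2a|\langle P,r\rangle|\le\|P\|_M^2+a^2W$. By (12) and (15), each of $\gamma a^2W$, $\gamma\langle r,e\rangle$ and $\gamma B$ is at most $Cc_0aW$. For small $c_0$ this yields

$$\dot{\hat E}\le-\gamma E-\frac a4W+\frac{CB}T+C\gamma\eta E+C\|R\|_M\sqrt E .\tag{16}$$

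Since $\gamma\eta\le c_0/T$, it follows that

$$\frac d{dt}\sqrt{\hat E}\le\Big(\frac CT-\frac\gamma4\Big)\sqrt{\hat E}+C\|R\|_M .\tag{17}$$

Here and below, inequalities for square roots are needed only where the root is positive.

Suppose now that $\bar\zeta$ is a periodic solution, so $R=0$. In range W we have $d\ge\Omega^{5/2}/4$, and the bracket in (17) integrates over one period to at most $C\ln(1/\Omega)-c\,\Omega^{-3/4}<0$. In range S, Eqs. (11), (15) and (16) give $\dot{\hat E}\le-\gamma E/2$. In both ranges $\hat E$ therefore shrinks by a fixed factor per period. This has three consequences:

1. Every solution that remains positive converges to $\bar\zeta$, together with its velocity.
2. The solution $\bar\zeta$ is asymptotically stable.
3. The Floquet multipliers of $\bar\zeta$ lie inside the unit circle, because $\hat E$ has a nondegenerate minimum at $\bar\zeta$.

## IV. Loss of contact in the limit of weak dissipation

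Consider range W with $d\le\Omega^{3/2}$, and assume that a solution stays positive for all $t\ge0$. We compare it with $\bar\zeta=z\mathbf 1$, for which $R=\ddot z\,\mathbf 1$.

First we remove the influence of the initial state. Let $t_1$ be a time at which $\sigma$ passes downward through $1/4$. While $\sigma<1/4$, Eqs. (10) and (17) allow $\sqrt{\hat E}+1$ to grow by at most a factor $\Omega^{-C}$. The rest of the period lasts at least $\pi/\Omega$. There the bracket in (17) is below $-c\,\Omega^{1/4}$, and $\|R\|_M\le C\Omega^2$. Hence

$$\sqrt{\hat E(t_1+2\pi/\Omega)}\le\Omega^{-C}\exp(-c\,\Omega^{-3/4})\Big(\sqrt{\hat E(t_1)}+1\Big)+C\Omega^{7/4}.$$

After finitely many periods we may therefore assume $E(t_1)\le C\Omega^{7/2}$.

Let $t_2$ be the next minimum of $\sigma$. On $[t_1,t_2]$, Eq. (9) gives

$$\dot z\le0,\qquad\ddot z>0,\qquad\psi\equiv-\frac d{dt}\frac1{\ddot z}\ge0 .$$

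For $Y=\langle\ell,e\rangle$ and $\Pi=\langle\ell,P\rangle$, Eq. (13) gives

$$\dot Y=\Pi-a\langle\mathbf 1,r\rangle,\qquad\dot\Pi=-\langle\mathbf 1,r\rangle-U\ddot z .\tag{18}$$

The central quantity is

$$\Phi=\frac E{\ddot z}+Y+a\Pi .$$

Equations (14) and (18) combine to the exact identity

$$\dot\Phi=-\psi E-\frac a{\ddot z}\,\|\Lambda r+\ddot z\mathbf 1\|_M^2+\frac{\dot z}{\ddot z}\langle\mathbf 1,n\rangle\le-\psi E .\tag{19}$$

Thus $\Phi$ decreases while the column is unloaded. Initially $\ddot z\ge c\,\Omega^2$, $|Y|+|\Pi|\le C\sqrt E$ and $a\le C\Omega^{-1/4}$, so $\Phi(t_1)\le C\Omega^{3/2}$.

To bound the decrease from below, take a fixed smooth nonzero function $\chi_0\ge0$ supported in $[-2,-1]$, and set

$$\chi(t)=\beta\,\Omega^{-1/4}\chi_0\big(\Omega^{1/4}(t-t_2)\big),\qquad\beta>0 .$$

We have $|\Pi|\le\sqrt U\|P\|_M$, $r\ge\frac32z^{1/2}e$ and $h\ge\frac35z^{1/2}e^2$. Completing the squares in $P$ and in $e$ gives

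$$\begin{aligned}\frac d{dt}(\Phi+\chi\Pi)&\le-\psi E+\dot\chi\Pi-\chi\langle\mathbf 1,r\rangle-U\chi\ddot z\\&\le\frac{U\dot\chi^2}{2\psi}+\frac{15}{16}\,\frac{z^{1/2}\chi^2}{\psi}-U\chi\ddot z .\end{aligned}\tag{20}$$

On the support of $\chi$ the phase $|s|$ lies between $\Omega^{3/4}$ and $2\Omega^{3/4}$. By (9) and $D\le2\sigma$, we have there, up to constant factors in both directions,

$$\sigma\asymp\Omega^{3/2},\qquad|\dot\sigma|\asymp\Omega^{7/4},\qquad z\asymp\Omega,\qquad\ddot z\asymp\Omega^{3/2},\qquad\psi\asymp\Omega^{-5/4}.$$

Integration of (20) gives $\Phi(t_2)\le C\Omega^{3/2}+(C\beta^2-c\beta)\Omega$. Choosing $\beta$ small and fixed, we obtain

$$\Phi(t_2)\le-c_1\Omega,\qquad c_1>0 .\tag{21}$$

On the other hand, $\zeta_j>0$ and $\ell_j\ge0$ imply $Y\ge-Uz$. Completing the square in $P$ gives $E/\ddot z+a\Pi\ge-a^2U\ddot z/2$. At $t_2$ we have $z=d^{2/3}$ and, by (8) and (9),

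$$a^2\ddot z\le\tfrac23\theta^2d^{-1/3}\le\tfrac83d^{2/3}.$$

Hence

$$\Phi(t_2)\ge-\tfrac73d^{2/3}.\tag{22}$$

Equations (21) and (22) contradict each other if $d<(3c_1/7)^{3/2}\Omega^{3/2}$. By (8) this is the case when $\delta\le c\,\Omega^{3/2}$ and $\theta\le c\,\Omega^{3/4}$ with $c$ small. No solid motion then exists, which proves the left inequality in (4).

## V. Periodic motion below the threshold

The weights $w_j$ of the top contacts vanish as $N\to\infty$, so $E$ does not control these contacts uniformly. We therefore estimate higher time derivatives, as is done for gas flow bordering a vacuum [9].

We consider range S with any $\Gamma\le1$, or range W with $\delta\ge C_1\Omega^{3/2}$. For large $C_0$ and $C_1$ we have $\eta_*\le\varepsilon$. In range W we also have $a/T\le\theta d^{-1/2}\le\varepsilon$.

For a periodic solution put $r=q-\sigma\mathbf 1$, $u=\ddot r$, $\nu=\frac23q^{-1/3}$, and

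$$K=\langle\nu\dot u,\dot u\rangle,\qquad V=\langle u,\Lambda u\rangle,\qquad Q=\langle\dot u,\Lambda\dot u\rangle,\qquad J=\tfrac12(K+V).$$

We assume that for all $j$ and $t$

$$|r_j|\le\varepsilon\sigma,\qquad|\dot r_j|\le\varepsilon\sigma/T,\qquad\sqrt J\le\varepsilon\,\Omega\sigma^{2/3},\tag{23}$$

and show that the same bounds then hold with $C\eta_*^2$ in place of $\varepsilon$.

Equation (6) reads $r+a\dot r=-M\ddot\zeta$. We apply $\Lambda$ and differentiate twice. With $\varphi(q)=q^{2/3}$ this gives

$$\nu\ddot u+4\dot\nu\dot u+\Lambda(u+a\dot u)=-S,$$

$$S=\nu\sigma^{(4)}+4\dot\nu\sigma^{(3)}+3\varphi''\ddot q^{\,2}+6\varphi'''\dot q^2\ddot q+\varphi''''\dot q^4 .$$

Under (23) we have $|S_j|\le C\sigma^{-4/3}(\Omega^4+u_j^2)$. By (7) and the chain rule,

$$\|S\|\le C\sigma^{-4/3}(\Omega^4+J),\tag{24}$$

$$\|\ddot\zeta\|\le C\sigma^{-1/3}\big(\Omega^2+\sqrt J\big),\qquad\|\zeta^{(3)}\|\le C\big(\Omega^3\sigma^{-5/6}+\sigma^{-1/6}\sqrt J\big).\tag{25}$$

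Moreover $\dot\nu/\nu=-\dot\sigma/3\sigma+O(\varepsilon/T)$ and $Q\ge\sigma^{1/3}K$.

Let $Z=\langle\nu\dot u,u\rangle$, so that $|Z|\le\sigma^{-1/6}J$. The equation for $u$ gives

$$\dot J=-\tfrac72\langle\dot\nu\dot u,\dot u\rangle-aQ-\langle S,\dot u\rangle,$$

$$\dot Z=K-V-3\langle\dot\nu\dot u,u\rangle-a\langle\Lambda\dot u,u\rangle-\langle S,u\rangle .$$

We form $\hat J=J+pZ$, with $p=\gamma-\frac7{12}\dot\sigma/\sigma$ in range W and $p=\gamma$ in range S. Then $J/2\le\hat J\le2J$. Using $2|p\langle\Lambda\dot u,u\rangle|\le Q+p^2V$ we find

$$\begin{aligned}\dot{\hat J}\le{}&\frac{7\dot\sigma}{6\sigma}K+p(K-V)-\frac a2Q+\frac a2p^2V+\frac{C\varepsilon K}T\\&+C\eta\big(|p|+T|\dot p|\big)J+\|S\|\big(\|\dot u\|+|p|\,\|u\|\big).\end{aligned}\tag{26}$$

**Range W.** The first two terms of (26) add up to $\frac76(\dot\sigma/\sigma)J+\gamma(K-V)$. Furthermore,

$$aQ\ge\gamma K/c_0,\qquad \tfrac12ap^2\le c_0\gamma+C\varepsilon/T,\qquad|p|+T|\dot p|\le C(\gamma+1/T).$$

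Therefore

$$\dot{\hat J}\le\Big(\frac{7\dot\sigma}{6\sigma}+\frac{C\varepsilon}T-\frac\gamma2\Big)\hat J+C\sigma^{1/6}\|S\|\sqrt{\hat J}.$$

For $H=\sqrt{\hat J}/(\Omega\sigma^{2/3})\le2\varepsilon$, Eq. (24) turns this into

$$\dot H\le\Big(-\frac{\dot\sigma}{12\sigma}+\frac{C\varepsilon}T-\frac\gamma4\Big)H+\frac{C\eta^2}T .\tag{27}$$

Take $\varepsilon$ small. By (10), the growth factor of (27) from a phase $s_1$ to a later phase $s_2$ in $[-\pi,\pi]$ is at most

$$C\big(\sigma(s_1)/d\big)^{1/6}\exp\Big(-\tfrac14\int\gamma\,dt\Big).$$

The source term therefore contributes at most

$$C\eta_*^2\int_{-\pi}^{\pi}(d/\sigma)^{7/6}\sigma^{-1/2}\,ds\le C\eta_*^2 .$$

Now consider the growth factor starting from $s_1=-\pi$. For $s_2\le-\pi/2$ it is bounded, because $1\le\sigma\le2$ there. For $s_2\ge-\pi/2$ it is at most $Cd^{-1/6}\exp(-c\,\Omega^{-3/4})\le1/2$. Periodicity gives $H\le C\eta_*^2$ first at $s=-\pi$, and then at all times.

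By (25), $\|\ddot\zeta\|\le C\eta_*^2\sigma$ and $\|\zeta^{(3)}\|\le C\eta_*^2\sigma/T$. At a maximum of $|r_j|/\sigma$ we have $\dot r_j=r_j\dot\sigma/\sigma$. There, by (7),

$$(1-C\varepsilon)|r_j|\le|r_j+a\dot r_j|\le C\|\ddot\zeta\| .$$

The same argument applies to $|\dot r_j|/\sigma^{1/2}$ and the equation $\dot r+a\ddot r=-M\zeta^{(3)}$. This gives (23) with $C\eta_*^2$ in place of $\varepsilon$.

**Range S.** By (11), the terms of order $K/T$ in (26) are at most $aQ/8$. We also use

$$\|S\|\,\|\dot u\|\le\frac{aQ}8+\frac{2\|S\|^2}a,\qquad\|S\|\,\|u\|\le\frac V8+2\|S\|^2,\qquad\frac{aQ}4\ge2\gamma K .$$

Then (26) becomes $\dot{\hat J}\le-\gamma J+C\|S\|^2/a$. At the maximum of $\hat J$ this implies $\sqrt J\le C\|S\|$. By (23), the term $\sigma^{-4/3}J$ in (24) is at most $\varepsilon\eta_*\sqrt J$ and can be absorbed. Hence at all times

$$\sqrt J\le C\Omega^4d^{-4/3}=C\Omega^2\eta_*^2 .\tag{28}$$

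Equation (25) now gives $\|\ddot\zeta\|\le C\eta_*^2d$ and $\|\zeta^{(3)}\|\le C\eta_*^2\Omega d^{1/2}$. We evaluate $r+a\dot r=-M\ddot\zeta$ at the extrema of $r_j$, and its derivative at the extrema of $\dot r_j$. This again gives (23) with $C\eta_*^2$ in place of $\varepsilon$.

**Continuation.** Choose $C_0$ and $C_1$ so large that $C\eta_*^2\le\varepsilon/2$. Consider the set of those $\Gamma$ in the stated interval for which a periodic solution satisfying (23) exists.

- It contains $\Gamma=0$, where the column is at rest.
- It is closed, because (23) confines the state to a compact subset of $\{\zeta_j>0\}$.
- It is open. By Sec. III no Floquet multiplier equals one, so the implicit function theorem continues the solution, and (23) holds with margin $\varepsilon/2$.

It is therefore the whole interval.

In range W the forces of this solution satisfy

$$f_j=\sigma+a\dot\sigma+r_j+a\dot r_j\ge(1-C\varepsilon)\sigma>0 .$$

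The motion is solid, and by Sec. III it is stable and attracts all solid motions. This proves the right inequality in (4).

## VI. Strongly dissipative particle interaction

In range S the periodic solution exists for all $\Gamma\le1$ and attracts every solid motion. A solid motion therefore exists if the minimum force of this solution is positive, and none exists if it is negative. It remains to compute that minimum.

Put $\Delta=\Omega^2\theta^{-2/3}=\lambda\theta^2$. We have

$$\ddot\zeta-\ddot z\mathbf 1=\nu u+[\varphi'(q)-\varphi'(\sigma)]\ddot\sigma+\varphi''(q)\dot q^2-\varphi''(\sigma)\dot\sigma^2 .$$

By (28) and the improved form of (23), the norm of this vector is at most $C\eta_*^2\Omega^2d^{-1/3}\le C\lambda\Delta$. Equations (6) and (7) then give, uniformly in $j$ and $t$,

$$f_j=G-\ell_j\ddot z+O(\lambda\Delta).\tag{29}$$

Since $|\ddot z|\le C\Delta$, all forces are positive for $\delta\ge C\Delta$.

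Now let $\delta\le C\Delta$. For $|\Omega t|\le\pi$ we have

$$G\ge\delta+c(\Omega t)^2,\qquad|\ddot z(t)-\ddot z(0)|\le C\Delta|\Omega t|/\theta ,$$

the latter because $|z^{(3)}|\le C\Omega^3d^{-5/6}$. Moving away from $t=0$ can thus lower $G-\ell_j\ddot z$ by at most $C\Delta^2/\theta^2=C\lambda\Delta$.

At $t=0$, both $\sigma$ and $D$ equal $\theta^2/(1+\theta^2)$ up to a factor $1+O(\lambda)$. Inserting this in (9) and using $\max_j\ell_j=b$, we find

$$\min_{j,t}f_j=\delta-\frac{4b}9\,\frac{\Omega^2}{[\theta(1+\theta^2)]^{2/3}}+O(\lambda\Delta).\tag{30}$$

This proves (5).

## VII. Three dimensional packings

Consider a finite frictionless packing in a vertically shaken container. We take the usual small-displacement model, in which the contact normals are fixed and the compressions are linear in the displacements, $\xi=\mathsf By$. Each contact obeys (2) with its own $k_j$ and a common $A$. We assume that the packing is isostatic: $\mathsf B$ is square and invertible, and all static forces $F_j^*$ are positive.

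Let $\mathsf m$ be the mass matrix and $\xi^*$ the static compressions. Newton's law reads

$$\mathsf B^{-\top}\mathsf m\,\mathsf B^{-1}\frac{d^2\xi}{dt^2}+F=GF^* .$$

With $\xi_j=\xi_j^*\zeta_j$ and time unit $\tau_0$, this is again Eq. (6), now with

$$M=\tau_0^{-2}\,\mathrm{diag}(1/F^*)\,\mathsf B^{-\top}\mathsf m\,\mathsf B^{-1}\,\mathrm{diag}(\xi^*).$$

This matrix is self-adjoint and positive definite for the weights $w_j\propto F_j^*\xi_j^*$, normalized to sum to one. We choose $\tau_0$ so that $\|M\|=1$. By equivalence of norms, (7) holds with constants that depend on the packing. Also $b\equiv\max_j\ell_j\ge U>0$.

The only other property of $M$ used above was $\ell_j\ge0$, and only in (22). With constants depending on the packing, we therefore conclude:

- Equation (5) holds for every isostatic packing. In particular, $\Gamma_c<1$ in that range.
- The right inequality in (4) holds for every isostatic packing.
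- The left inequality in (4) holds if all $\ell_j\ge0$.

The last condition says that the packing can carry, without tension, a load proportional to mass times static displacement. It holds for every column of unequal spheres, since $M$ then has positive entries.

## VIII. Discussion

The conclusion of Ref. [1], that a column of viscoelastic spheres separates below $\Gamma=1$ at low frequency, holds for the nonlinear equations, for every $N$ and every $A>0$. Its quantitative law does not. By (4), the true reduction of the threshold exceeds the linear prediction (1) by a factor of order $\Omega^{-1/2}$. Accordingly, the critical amplitude lies below $g/\omega^2$ by an amount that diverges as $\omega^{-1/2}$, whereas linear theory predicts a constant. The bounds are uniform in $N$, so the discrepancy is not a finite-size effect.

For a long column $b\to3/5$, and the leading term of (5) becomes

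$$1-\Gamma_c\simeq\frac4{15}\,\frac{\Omega^2}{[\theta(1+\theta^2)]^{2/3}} .$$

This is $\frac23(1+\theta^{-2})^{1/3}$ times the linear value, a factor of about $3.1$ at $\theta=0.1$. At $\theta\sim\Omega^{3/4}$ the expression is of order $\Omega^{3/2}$, so the two regimes match. The results are asymptotic in $\Omega$ and do not conflict with the simulations of [1] at finite frequency. Section VII supports the expectation voiced in [1] that $\Gamma=1$ also fails in three dimensions, although it concerns only the first opening of a contact.

Some questions remain open. We have not computed the constants in (4), nor shown that $(1-\Gamma_c)/\Omega^{3/2}$ converges. In the crossover $c\,\Omega^{3/4}<\theta<C\Omega^{3/4}$ we have proved only the upper bound on $1-\Gamma_c$. For weakly damped packings we do not know whether the condition $\ell_j\ge0$ can be dropped.
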